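# Self-gravitating fluid shells and their non-spherical instability in general relativity

Claude

*Autonomous unpublished manuscript*

## Abstract

We bring the even-parity perturbation equations of a static spherical fluid shell in general relativity into a symmetric form with positive kinetic energy. The shell has positive surface density and a Schwarzschild exterior. It may enclose flat space, a black hole, or a de Sitter core.

We then prove that every such shell has an exponentially growing mode for every multipole $l\ge2$, whatever its mass, compactness, equation of state and surface viscosity. Growing modes never oscillate, and there are at most two for each spherical harmonic. A radially stable shell around flat space or a black hole has exactly one. For an ideal fluid we give an explicit lower bound on the growth rate, which does not involve the equation of state and becomes sharp at large $l$.

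*Subject headings:* gravitation — hydrodynamics — instabilities — relativity — black hole physics

## 1. Introduction

Thin shells are the simplest material bodies in general relativity. They serve as models of collapse, of matter surrounding black holes, and of the surfaces of horizonless objects such as gravastars (Visser & Wiltshire 2004). A sufficiently stiff shell is stable against radial perturbations (Brady, Louko & Poisson 1991). Bičák & Schmidt (1999) showed, however, that in Newtonian theory such a shell is unstable against non-radial ones.

The relativistic problem has so far been treated in limiting cases or numerically. Yang, Bonga & Pan (2023) found a warping instability for $l\gg1$. Pitre, Schneider & Poisson (2026) computed the spectrum of a shell with flat interior, and found a growing mode at every sampled compactness, adiabatic index and $l\ge2$. For a shell around a black hole, Tang & Zhang (2026) obtained a growing mode for all $l\ge2$ in the limit of vanishing shell mass, and numerically at finite mass. Macedo & Pani (2026) found that the gravastar with zero surface density of Pani et al. (2009) has a window of stability; they left positive surface density open. We know of no proof covering all multipoles at finite mass and compactness, nor of a count of the growing modes.

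Both are given here. Sections 2 and 3 describe the shell. In Section 4 we linearize the Einstein equations and the junction conditions, with no further approximation, and derive an energy identity. Variational principles are known for relativistic stars (Detweiler & Ipser 1973; Prabhu, Schiffrin & Wald 2016). The one for a shell turns out to be explicit enough to reduce the problem to a $3\times3$ matrix.

In Section 5 we prove the following for positive surface density and each of the three interiors. Modes are counted for a fixed spherical harmonic.

1. For every $l\ge2$ there are either one or two growing even-parity modes. Their growth rates are real, and their number does not depend on viscosity.
2. A radially stable shell around flat space or a black hole has exactly one for every $l\ge2$. A shell around a black hole also has a growing dipole mode.
3. For an ideal fluid the largest growth rate obeys the explicit bound (36). If $dp/d\sigma\ge0$, the bound is asymptotically exact as $l\to\infty$.

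At the end we explain what becomes of the growing mode of a gravastar as its surface density tends to zero. Odd-parity perturbations and shells of finite thickness are not considered.

## 2. Junction conditions for surface fluids

We put $G=c=1$. The history of the shell is a timelike hypersurface with metric $h_{ij}$ and extrinsic curvature $k_{ij}$, the normal pointing outwards. The labels $+$ and $-$ refer to its outer and inner faces. Square brackets always denote a jump, $[X]=X_+-X_-$. The junction conditions (Israel 1966) are

$$[h_{ij}]=0,\qquad 8\pi S_{ij}=-[k_{ij}]+h_{ij}[\operatorname{tr}k]. \tag{1}$$

On both sides the Ricci tensor will be proportional to the metric. By the Codazzi equation, the right-hand side of the second condition is then divergence-free whenever the first condition holds.

For a fluid with velocity $u^i$, surface energy density $\sigma$ and pressure $p(\sigma)$ we take

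$$S_{ij}=\sigma u_iu_j+(p-\kappa\Theta)(h_{ij}+u_iu_j)-2\epsilon\,\varsigma_{ij}. \tag{2}$$

Here $\Theta$ and $\varsigma_{ij}$ are the expansion and shear of $u^i$, and $\kappa,\epsilon\ge0$ are the surface viscosities. The fluid is ideal if both vanish. The equation of state enters the linearized problem only through the equilibrium value of $\alpha=dp/d\sigma$, which may be any real number.

## 3. The static shell

We use the areal radius $R$ of the shell as the unit of length. On either side

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}-\frac{r^2}{L^2}. \tag{3}$$

Outside, $M_+>0$ and $L=\infty$. The interior is flat ($M_-=0$, $L=\infty$), a black hole ($M_->0$, $L=\infty$), or de Sitter ($M_-=0$, $1<L<\infty$). On each face we define

$$x=\sqrt{f(1)},\qquad g=\frac{f'(1)}{2x},\qquad m=x-g=\frac{1-3M}{x}, \tag{4}$$

and we write $a=x_-$, $b=x_+$. The proper time of the shell is $\tau=xt$. The eigenvalues of $k^i{}_j$ are $g,x,x$, so (1) gives

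$$4\pi\sigma=a-b,\qquad 8\pi p=[x+g],\qquad \rho\equiv8\pi(\sigma+p)=-[m]. \tag{5}$$

Our only assumption is that the shell lies outside its Schwarzschild radius and has $\sigma>0$:

$$0<b<a\le1. \tag{6}$$

For $L=\infty$, the quantity $x+g=(1+x^2)/2x$ decreases to $1$ as $x$ increases to $1$. On a de Sitter face $x+g=2a-1/a<1$. Hence $p>0$ and $\rho>0$ in all three cases.

## 4. The linearized equations and their energy

Let $Y$ be a spherical harmonic with $l\ge2$. We write $Y_A$ for its gradient and $Y_{AB}$ for the trace-free part of its Hessian on the unit sphere, and put

$$n=\tfrac12l(l+1),\qquad \lambda=n-1,\qquad \Lambda=\lambda+3M/r. \tag{7}$$

The divergence of $Y_{AB}$ is $-\lambda Y_A$, and at the shell $n-\Lambda=mx$. All perturbations carry a suppressed factor $e^{s\tau}=e^{\gamma t}$, where $\gamma=xs\ne0$ on each side.

In the gauge of Regge & Wheeler (1957), which is unique for $l\ge2$, the metric perturbation on each side is

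$$\left(fH\,dt^2+2H_1\,dt\,dr+f^{-1}H\,dr^2+r^2K\,d\Omega^2\right)Y. \tag{8}$$

The field equations reduce to two first-order equations and one further relation (Zerilli 1970; see Kodama & Ishibashi 2003 for a cosmological constant). In terms of $\Phi=rK-fH_1/\gamma$ they read

$$\begin{gathered}
(fH_1)'=\gamma(H+K),\qquad rK'-H+\Big(1-\frac{rf'}{2f}\Big)K=\frac{nH_1}{\gamma r},\\
\Lambda H=\lambda K+\frac{\gamma^2r}{f}\Phi-\frac{rf'}{2}\Phi'.
\end{gathered}\tag{9}$$

Define $P=f\Phi'/\Lambda$ and $Z=n\Phi/(r\Lambda)$. The first equation says that $\Phi'=rK'-H$. The other two then give

$$K=P+Z,\qquad H=\frac{\gamma^2r^2}{nf}Z+\frac\lambda\Lambda K-\frac{rf'}{2f}P, \tag{10}$$

and $\Phi'=rK'-H$ becomes

$$\Big(\frac{f\Phi'}{\Lambda^2}\Big)'=\Big(\frac{2\lambda n}{r^2\Lambda^3}+\frac{\gamma^2}{f\Lambda^2}\Big)\Phi. \tag{11}$$

This is Zerilli's equation for $\Phi/\Lambda$.

A *growing mode* is a non-zero solution of the whole problem with $\operatorname{Re}s>0$ which is outgoing at infinity, and ingoing at the horizon or regular at the centre. Thus $\Phi$ decays exponentially in the tortoise coordinate at infinity and at a horizon, and is $O(r^{l+1})$ at a centre.

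Let the two faces be displaced along the normal by the proper distances $\zeta_\pm Y$. Their induced metrics are

$$-(1+2\phi Y)\,d\tau^2+(1+\chi Y)\,d\Omega^2,\qquad \phi=g\zeta-\tfrac12H,\quad \chi=K+2x\zeta. \tag{12}$$

Tangential displacements of the faces can be omitted. A common one is a change of coordinates on the shell, and a relative one would make the $Y_{AB}$ part or the $\tau A$ part of $h_{ij}$ discontinuous. The first condition (1) is therefore $[\phi]=[\chi]=0$.

Let the fluid be displaced within the shell by $\eta Y^A$. The area of a fluid element changes by the fraction $\theta Y$, where

$$\theta=\chi-2n\eta.$$

We have $u_A=s\eta Y_A$, $\Theta=s\theta Y$ and $\varsigma_{AB}=s\eta Y_{AB}$. The conservation of (2) amounts to $\delta\sigma=-(\sigma+p)\theta Y$ and

$$s^2\eta+\phi=F,\qquad F\equiv\alpha\theta+\frac{8\pi s}{\rho}(\kappa\theta-2\lambda\epsilon\eta). \tag{13}$$

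Only the Hessian of $\zeta Y$ and the shift $H_1Y$ contribute to the trace-free angular part of $k_{ij}$ and to its $\tau A$ part. These parts are $-\zeta Y_{AB}$ and $-(s\zeta+\frac12H_1)Y_A$. The corresponding parts of (1) are

$$[\zeta]=-16\pi\epsilon s\eta,\qquad [H_1/s+2\zeta]=-2\rho\eta. \tag{14}$$

The remaining junction conditions follow from these. Indeed, when (13) and (14) hold, the difference of the two sides of the second condition (1) is a conserved tensor of the form $(e_1d\tau^2+e_2d\Omega^2)Y$. Its conservation gives $se_1=0$ and $e_2=0$.

The equations simplify if on each face we replace $\zeta$ by

$$w=-2\zeta-P/x.$$

From (10), (12) and the definition of $\Phi$ we find at $r=1$

$$\chi=Z-xw,\qquad \frac{H_1}{s}+2\zeta=\frac{m\chi-\Lambda w}{n},\qquad -2\phi=\frac{s^2Z}{n}+\frac{\lambda K}{\Lambda}+gw.$$

The complete set of conditions at the shell is thus

$$Z=\chi+xw\quad\text{on both faces}, \tag{15}$$

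$$[\Lambda w]=-\rho\theta, \tag{16}$$

$$\mathcal C\equiv[w+P/x]-32\pi\epsilon s\eta=0, \tag{17}$$

$$\mathcal G\equiv\frac{s^2}{n}(\theta+xw)+\frac\lambda\Lambda(P+Z)+gw+2F=0\quad\text{on both faces}. \tag{18}$$

We now show that this system is symmetric. Introduce the integrals over the exterior and the interior

$$E_\pm=\frac{\lambda n}{x_\pm}\int\Big(\frac{f|\Phi'|^2}{\Lambda^2}+\frac{2\lambda n|\Phi|^2}{r^2\Lambda^3}\Big)dr,\qquad N_\pm=\lambda nx_\pm\int\frac{|\Phi|^2}{f\Lambda^2}\,dr. \tag{19}$$

By a *configuration* we mean a set $X=(\Phi_+,\Phi_-,\chi,w_+,w_-)$ which satisfies (15) and makes these integrals finite. Its $\theta$ is defined by (16), and its $\eta$ by $\theta=\chi-2n\eta$. The potential energy, dissipation and kinetic energy are, up to normalization,

$$\begin{aligned}
U&=E_++E_--2\lambda\operatorname{Re}\big(\bar\chi[w]\big)-\big[(\lambda x+g\Lambda)|w|^2\big]+2\alpha\rho|\theta|^2,\\
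D&=16\pi\big(\kappa|\theta|^2+4\lambda n\epsilon|\eta|^2\big),\\
T&=N_++N_-+T_0/n,\qquad T_0=\rho|\theta|^2-\big[\Lambda x|w|^2\big].
\end{aligned}\tag{20}$$

Suppose that the functions $\Phi_\pm$ of $X$ solve (11) with the boundary conditions above, and let $\tilde X$ be any configuration. In the bilinear form belonging to $U+sD+s^2T$, integration by parts turns the four integrals into

$$-\lambda[\tilde ZP/x]=-\lambda\tilde\chi[P/x]-\lambda[\tilde wP].$$

In the other terms we substitute $2n\tilde\eta=\tilde\chi-\tilde\theta$ and $\rho\tilde\theta=-[\Lambda\tilde w]$. Collecting the coefficients of $\tilde\chi$ and $\tilde w_\pm$, we obtain

$$(U+sD+s^2T)(\tilde X,X)=-\lambda\tilde\chi\,\mathcal C-[\Lambda\tilde w\,\mathcal G]. \tag{21}$$

Hence $X$ is a mode precisely when the left-hand side vanishes for all $\tilde X$.

Although $T_0$ contains a negative term, it is positive definite in $(w_+,w_-)$. By (16) and the Cauchy–Schwarz inequality,

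$$\Lambda_+^2|w_+|^2=|\Lambda_-w_--\rho\theta|^2\le\Big(\rho+\frac{\Lambda_-}{a}\Big)\big(\rho|\theta|^2+\Lambda_-a|w_-|^2\big).$$

Since $\Lambda/x=n/x-m$, we have $\rho+\Lambda_-/a=\Lambda_+/b-n[1/x]$. It follows that

$$T_0\ge\frac{n(a-b)}{a\Lambda_+}\big(\rho|\theta|^2+\Lambda_-a|w_-|^2\big). \tag{22}$$

Thus $\sigma>0$ makes $T$ positive on every non-zero configuration.

## 5. The stability analysis

We begin with a rule for counting modes. For a growing mode, (21) with $\tilde X=\bar X$ gives $U+sD+s^2T=0$. The imaginary part of this equation is $(D+2T\operatorname{Re}s)\operatorname{Im}s=0$. Therefore *every growing mode has real $s$*.

Let then $s>0$. On each side the solution of (11) obeying the boundary condition is unique up to a factor. It does not vanish at the shell, since otherwise $E+s^2N$ would vanish. It minimizes $E+s^2N$ for a given value of $Z$ at the shell, and we write the minimum as $(\lambda/n)\nu_\pm(s)Z_\pm^2$. We define $\nu_\pm(0)\ge0$ by the corresponding infimum.

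As infima of increasing affine functions of $s^2$, the $\nu_\pm$ are non-decreasing, concave in $s^2$ and upper semicontinuous. They are therefore continuous for $s\ge0$. They increase strictly, because for $s>0$ the minimum is attained with $N>0$.

Minimizing over $\Phi_\pm$ leaves a real quadratic form in three variables,

$$\begin{aligned}
Q_s(\chi,w_+,w_-)={}&\frac\lambda n\big(\nu_+Z_+^2+\nu_-Z_-^2\big)-2\lambda\chi[w]-\big[(\lambda x+g\Lambda)w^2\big]\\
&+2\alpha\rho\theta^2+sD+\frac{s^2}{n}T_0.
\end{aligned}\tag{23}$$

By (21), the modes with rate $s$ correspond to the kernel of its matrix.

The form increases strictly with $s$ on every non-zero vector: through $T_0$ if $(w_+,w_-)\neq0$, and through $\nu_\pm$ otherwise. It is positive definite for large $s$, because $Q_s\ge Q_1+(s^2-1)T_0/n$ for $s\ge1$ and the coefficient of $\chi^2$ in $Q_1$ is positive. Each ordered eigenvalue therefore vanishes at exactly one $s>0$ if it is negative at $s=0$, and at none otherwise.

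We conclude that *the number of growing modes equals the number of negative eigenvalues of $Q_0$*. This number does not involve the viscosities, as in the Kelvin–Tait–Chetaev theorem of mechanics. It is at most two, since $Q_0\ge0$ when $w_\pm=0$.

At the largest growth rate $s_l$, the form $Q_{s_l}$ is non-negative and singular. Hence $s_l$ cannot increase when $\alpha$, $\kappa$ or $\epsilon$ is increased. For an ideal fluid

$$s_l^2=\max_X\,(-U/T). \tag{24}$$

Let us now go through the multipoles, starting with radial perturbations. A shell around flat space or a black hole is radially stable when $\alpha>\alpha_0$, where

$$2\rho\alpha_0=\Big[\frac{1+3x^4}{4x^3}\Big]=\int_b^a\frac{3(1-x^4)}{4x^4}\,dx$$

(Brady et al. 1991; this is eq. (35) of Tang & Zhang 2026). We need only one consequence. The function $m(x)=(3x^2-1)/2x$ increases to $m(1)=1$, and $\rho=m(a)-m(b)$. Therefore

$$\rho^2\le2\int_b^a(1-m)m'\,dx=\int_b^a\frac{(1-x)(1+3x)(1+3x^2)}{2x^3}\,dx\le\int_b^a\frac{2(1-x^4)}{x^4}\,dx,$$

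which gives

$$\alpha_0\ge\tfrac{3}{16}\rho. \tag{25}$$

Next consider dipole perturbations of a shell around a black hole. Even-parity vacuum perturbations with $l=1$ are pure gauge (Zerilli 1970), so we leave both Schwarzschild metrics unperturbed. On the shell we choose comoving coordinates with $h_{\tau A}=0$. Each face is then displaced by $-\frac12wY$ along the normal and by a tangent vector $j(sY\partial_\tau+Y^A\partial_A)$. This gives

$$\theta=-xw-2j,\qquad \phi=s^2j-\tfrac12gw,\qquad k_{\tau A}=s\big(\tfrac12w+mj\big)Y_A.$$

After $j$ is eliminated, the conditions $[k_{\tau A}]=0$ and $\phi=F$ become (16) and (18) with $\lambda=0$, $n=1$, $\Lambda=3M$. There is no condition (17), since $Y_{AB}=0$.

The counting rule thus applies to (23) with $\lambda=0$, as a form in $w_\pm$ alone. The bound (22) still makes $T_0$ definite, because $M_->0$. For $w=1/\Lambda$ we find $\theta=0$ and $Q_0=-\frac13[1/x]<0$. For $w_+=0$ and $\alpha\ge0$ we find $Q_0\ge0$. Hence *a shell around a black hole always has a growing dipole mode, and exactly one if $\alpha\ge0$*.

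We turn to the main case, $l\ge2$. We first need two-sided estimates of the exterior energy. For $r\ge1$ put $\xi=\sqrt f$, so that $\Lambda=\lambda+\frac32(1-\xi^2)$. Let $y=\beta+(l-\beta)\xi$ with a constant $\beta$. Adding the derivative of $y\Phi^2/(r\Lambda^2)$ to the integrand in (19) and completing the square (Picone's identity), we get for real $\Phi$

$$E_+=\frac\lambda n\,\frac{y(1)}{b}Z_+^2+\frac{\lambda n}{b}\int_1^\infty\Big\{f\Big(\Phi'+\frac{y\Phi}{rf}\Big)^2+\frac{1-\xi}{\xi r^2}W\Phi^2\Big\}\frac{dr}{\Lambda^2}, \tag{26}$$

where

$$W=\tfrac12(l-\beta)(1+3\xi)-2l\beta-\beta^2\,\frac{1-\xi}{\xi}-\frac{3\xi(1+\xi)(n-y)}{\Lambda}.$$

Take first $\beta=0$. Then

$$2W/l=1+3\xi-3\xi(1+\xi)(l+1-2\xi)/\Lambda.$$

For $l\ge3$ this is non-negative, because $2\xi(1+\xi)\le1+3\xi$ and $\frac32(l+1-2\xi)\le\Lambda$. For $l=2$ we have $2\Lambda W=7+3\xi-9\xi^2+3\xi^3>0$. Thus

$$\nu_+(0)\ge l. \tag{27}$$

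Now take $\beta=l/4$, so that $l\xi\le y\le l<n$. For $l\ge3$ we have $W\le\frac32l-\frac12l^2\le0$. For $l=2$ the last fraction in $W$ equals $3\xi(1+\xi)(5-3\xi)/(7-3\xi^2)\ge\frac32\xi$, so that $W\le\frac14(3\xi-5)<0$.

Let $\Phi_*$ solve $\Phi'=-y\Phi/(rf)$ with this $y$. It is $O(r^{-l})$ and makes the square in (26) vanish. Since $f(3-2\lambda/\Lambda)\le2\xi\le y$, it also satisfies

$$-\Big(\frac{r\Phi_*^2}{\Lambda^2}\Big)'=\Big\{2y-f\Big(3-\frac{2\lambda}{\Lambda}\Big)\Big\}\frac{\Phi_*^2}{f\Lambda^2}\ge lb\,\frac{\Phi_*^2}{f\Lambda^2}.$$

For $\Phi_*$ we therefore have

$$nE_+\le\lambda l\,q(b)Z_+^2,\qquad nN_+\le\frac\lambda lZ_+^2,\qquad q(x)\equiv\frac{1+3x}{4x}. \tag{28}$$

We now choose a configuration which neither compresses the fluid nor disturbs the interior:

$$w_\pm=-\frac1{\Lambda_\pm},\qquad \chi=\frac a{\Lambda_-},\qquad \Phi_-=0,\qquad \Phi_+=\Phi_*. \tag{29}$$

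It has $\theta=0$, so $\alpha$ drops out. Condition (15) holds if $\Phi_*$ is normalized to $Z_+=\Delta$. Here and below

$$\Delta=\frac a{\Lambda_-}-\frac b{\Lambda_+}>0,\qquad J=\Big[\frac g\Lambda+\frac{\lambda x}{\Lambda^2}\Big]-\frac{2\lambda a}{\Lambda_-}\Big[\frac1\Lambda\Big]. \tag{30}$$

From (20) and (28),

$$nU\le\lambda l\,q(b)\Delta^2-nJ,\qquad nT\le\Delta+\lambda\Delta^2/l. \tag{31}$$

The energy $U$ is thus negative if

$$J>\frac{2\lambda}{l+1}\,q(b)\,\Delta^2. \tag{32}$$

We prove (32) first for a flat or black-hole interior. Regard $x$ as a variable running from $b$ to $a$, with

$$g=\frac{1-x^2}{2x},\qquad 2\Lambda=B\equiv\mu-3x^2,\qquad \mu\equiv2\lambda+3.$$

The function $\psi=a/\Lambda_--x/\Lambda$ has $\psi(a)=0$, $\psi(b)=\Delta$ and $\psi'=-2(\mu+3x^2)/B^2$. Since $x/\Lambda$ increases and $a\le1$,

$$0\le\psi\le\frac1\lambda-\frac x\Lambda=\frac{(1-x)(\mu+3x)}{\lambda B}. \tag{33}$$

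We write the jumps in $J$ as integrals of derivatives, using $(g/\Lambda)'+\lambda/\Lambda^2=-(1-x^2)/(x^2B)$. We treat $q\psi^2$ in the same way. Applying (33) to the first term of each integrand, we obtain

$$\begin{aligned}
J&=\int_b^a\Big(\frac{1-x^2}{x^2B}+\frac{24\lambda x\psi}{B^2}\Big)dx\ \ge\ \lambda\int_b^a\frac{\psi A_1}{x^2B^2}\,dx,\\
q(b)\Delta^2&=\int_b^a\Big(\frac{\psi^2}{4x^2}-2q\psi\psi'\Big)dx\ \le\ \int_b^a\frac{\psi A_2}{x^2B^2}\,dx,
\end{aligned}\tag{34}$$

where

$$A_1=\frac{(1+x)B^2}{\mu+3x}+24x^3,\qquad A_2=x(1+3x)(\mu+3x^2)+\frac{(1-x)(\mu+3x)B}{4\lambda}.$$

It suffices to show that $(l+1)A_1>2A_2$ for $0<x<1$.

Let $l\ge3$, so that $\mu\ge13$. From $B^2/(\mu+3x)>2B-(\mu+3x)$ and $(\mu+3x)B\le4\lambda\mu$ we get

$$A_1>\mu(1+x)-3x-9x^2+18x^3,\qquad A_2\le\mu(1+3x^2)+12x^3.$$

Hence $2A_1-A_2>(1-x)\{\mu(1+3x)-6x(1+4x)\}>0$, which is enough.

For $l=2$ we have $\lambda=2$ and $\mu=7$. With $z=1-x$, expansion gives the two identities

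$$\begin{aligned}
4(7+3x)(3A_1-2A_2)&=245(1-2x)(1+3x)+x^3(882+297x-135x^2)\\
&=(8-29z)^2+z^2(767-720z-378z^2+135z^3).
\end{aligned}\tag{35}$$

The first expression is positive for $x\le\frac12$, and the second for $z\le\frac12$. This proves (32) for these two interiors.

For a de Sitter interior, $\Lambda_-=\lambda$ and $g_-=a-1/a$, so that

$$J=\frac{g_+}{\Lambda_+}+\frac{\lambda b}{\Lambda_+^2}-\frac{2a}{\Lambda_+}+\frac1{\lambda a},\qquad \Delta=\frac a\lambda-\frac b{\Lambda_+}.$$

At $a=1$ these are the values for a flat interior. Lowering $a$ towards $b$ increases $J$ and decreases $\Delta$, which stays positive. So (32) holds in this case too.

In all three cases $Q_0$ therefore has a negative eigenvalue. We conclude that *every shell of Section 3 has a growing mode for every $l\ge2$, for any equation of state and any viscosities*. For an ideal fluid, (24) and (31) give in addition

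$$s_l^2\ \ge\ \frac{nJ-\lambda l\,q(b)\Delta^2}{\Delta+\lambda\Delta^2/l}\ >\ 0. \tag{36}$$

The right-hand side depends only on $l$ and the background. The rate measured at infinity is $bs_l/R$.

Two comparisons with the literature show the quality of this bound at $l=2$. For a flat interior and $M_+\to0$ it gives $s_2^2\ge M_+/10$ to leading order. Equation (101) of Bičák & Schmidt (1999) gives $s_2^2=3M_+/25$ in the limit of an infinitely stiff fluid. For $M_+=1/4$, $M_-=1/6$ the bound gives $M_+bs_2\ge0.128$, while Tang & Zhang (2026) report $0.177$ at $\alpha=0.36$.

To exclude a second growing mode, we restrict $Q_0$ to the plane $w_+=0$. There $Z_+=\chi$ and $\rho\theta=\Lambda_-w_-$. Let $\alpha\ge0$. Using (27), $\Lambda_-\ge\lambda$ and $g_-\Lambda_-\ge g_-\lambda$, we find

$$\frac{Q_0}{\lambda}\ge\frac ln\chi^2+2\chi w_-+\Big(a+g_-+\frac{2\lambda\alpha}{\rho}\Big)w_-^2.$$

This is non-negative if

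$$2\lambda\alpha\ge\rho\Big(\frac{l+1}{2}-a-g_-\Big), \tag{37}$$

and $Q_0$ then has only one negative eigenvalue. For any of the three interiors and any $\alpha>0$, condition (37) holds for all large $l$.

For a flat or black-hole interior $a+g_-\ge1$, so (37) follows from $\alpha\ge\rho/(2l+4)$. By (25), radial stability implies this for all $l\ge2$. Thus *a radially stable shell around flat space or a black hole has exactly one growing even-parity mode for each harmonic with $l\ge2$*.

Consider next large $l$, for an ideal fluid with $\alpha\ge0$ on a fixed background. From (30), $\lambda J=8\pi p+O(l^{-2})$ and $\lambda\Delta=4\pi\sigma+O(l^{-2})$. The bound (36) is therefore $l^2p/\sigma+O(l)$.

For the opposite estimate take any real configuration and put $d=[w]$. We substitute $\chi=Z_+-bw_+$ in $U$, use (27), and minimize over $Z_+$. This gives

$$U\ge-\frac{\lambda n}{l}d^2+2\lambda bw_+d-\big[(\lambda x+g\Lambda)w^2\big].$$

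With $\rho\theta=-\Lambda_+d-3[M]w_-$ and $|w_-d|\le ld^2+w_-^2/l$, we obtain

$$\begin{aligned}
-U/\lambda&\le\big(8\pi p+O(l^{-1})\big)w_-^2+O(l)\,d^2,\\
T_0/\lambda&\ge\big(4\pi\sigma-O(l^{-1})\big)w_-^2+\big(\lambda/\rho-O(l)\big)d^2.
\end{aligned}$$

Since $T\ge T_0/n$, equation (24) yields $s_l^2\le l^2p/\sigma+O(l)$. Hence

$$s_l=l\sqrt{p/\sigma}+O(1). \tag{38}$$

This is the short-wavelength law of Yang et al. (2023) and Tang & Zhang (2026), now with a controlled error. It shows that *the bound (36) is asymptotically sharp*.

Finally, consider the gravastar with $\sigma=0$ studied by Pani et al. (2009) and Macedo & Pani (2026). Here $a=b$ and $\rho=[g]=3M_+/b>0$. The identity (21) remains valid, and (22) gives $T_0\ge0$. A solution with $\Phi_\pm=0$ has $w_+=w_-$ by (15), and then $[g]w=0$ by (18), so it is trivial. Every growing mode thus has $T>0$, and *its growth rate is real in this case too*. The restriction of the search of Macedo & Pani to imaginary frequencies therefore loses nothing.

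Their window of stability does not conflict with our result. For an ideal fluid with $\sigma>0$, take the configuration $\Phi_\pm=0$, $w=1/x$, $\chi=-1$. As $a\to b$,

$$T=\frac{[1/x]\,[\Lambda/x]}{\rho}=O(\sigma),\qquad U\to-\frac{\rho}{b^2}\big(\lambda+M_+-2\alpha b^2\big).$$

If $2\alpha b^2<\lambda+M_+$, and in particular if $\alpha\le1$, equation (24) gives $s_l\ge C\sigma^{-1/2}$ with some $C>0$. The growing mode disappears at $\sigma=0$ because its rate diverges.

The mechanism behind all these results is the one pictured by Bičák & Schmidt (1999). The pressure which supports the shell also pushes a displaced element further from equilibrium. Stiffness cannot oppose this, because a fluid can follow a wrinkle without being compressed, as it does in (29). Viscosity can only slow the motion. The remaining resistance comes from the gravitational field, and inequality (32) shows that it is too weak at every multipole and every compactness.
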